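\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\geom}{\mathrm{geom}}
\newcommand{\arith}{\mathrm{arith}}

\begin{document}

\title{Profinite iterated monodromy groups\\ arising from Artin--Schreier morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the geometric iterated monodromy group of every rational function in characteristic $p$ which defines a Galois covering of $p$-power degree. This includes all separable quadratic morphisms in characteristic two. We give recursively defined generators, the order on every level, and the Hausdorff dimension. When the critical point is strictly preperiodic, the group depends on the $\BF_p$-linear relations satisfied by the multiplier of the postcritical cycle, so that one ramification portrait can carry infinitely many groups.

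We also determine the constant field extension on every level. For a periodic critical point it is a torsion field of a Drinfeld module attached to the first return map. For a strictly preperiodic critical point it is finite and given by explicit Artin--Schreier equations, except for a single Latt\`es map.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Let $k$ be a field of characteristic $p>0$. We assume that $k$ is perfect, which has no effect on the Galois groups below. We call a rational function $f\in k(x)$ of degree $q=p^e>1$ an \emph{Artin--Schreier morphism} if the extension $\bar k(x)/\bar k(f)$ is Galois. These functions are the wildly ramified counterparts of the polynomials $ax^d+b$. For $q=2$ the condition says only that $f$ is separable.

Let $t$ be a variable, let $K_n$ be the splitting field of $f^n(x)=t$ over $k(t)$, and let $k_n:=K_n\cap\bar k$ be its field of constants. Write $K_\infty$ and $k_\infty$ for the unions over all~$n$. The \emph{arithmetic} and the \emph{geometric iterated monodromy group} of $f$ are
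$$G^\arith:=\Gal(K_\infty/k(t))\qquad\text{and}\qquad G^\geom:=\Gal(\bar kK_\infty/\bar k(t)),$$
and their quotient is $\Gal(k_\infty/k)$. Our aim is to determine $G^\geom$ and all the fields~$k_n$.

The morphism $f$ has a single critical point. If that point is fixed, $f$ is conjugate to $L(x)+c$ for a separable additive polynomial~$L$. The solutions of $f^n(x)=t$ then form a coset of $\Ker(L^n)$, so the geometric group on level $n$ is $\Ker(L^n)$, and $k_n=k(\Ker(L^n))$. We exclude this known case from now on. In all other cases $f$ is conjugate to
\begin{equation}\label{NormalForm}
f(x)=\frac{1}{L(x)+c},
\end{equation}
with the critical point $\infty$, and $G^\geom$ is a closed subgroup of the infinitely iterated wreath product $W$ of the group $A:=\Ker(L)$. We prove the following.

\begin{itemize}
\item If the orbit of $\infty$ is infinite, then $G^\geom=W$ and $k_\infty=k(A)$: see Theorem~\ref{GeomThm}.

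\item If $\infty$ is periodic of period $r$, then $G^\geom$ is conjugate to an explicit group which depends only on $A$ and~$r$. Its Hausdorff dimension is $1-\frac{q-1}{q^r-1}$. Near $\infty$ we have $f^r(x)=\varphi(x)+O(1)$ for an additive polynomial~$\varphi$, and
$$k_n=k\bigl(\Ker(\varphi^{\lceil n/r\rceil})\bigr).$$
Thus $k_\infty$ is the $X^\infty$-torsion field of the Drinfeld $\BF_p[X]$-module $X\mapsto\varphi$: see Theorems \ref{GeomThm} and~\ref{ArithThm} and Corollary~\ref{Hausdorff}.

\item Suppose that $\infty$ is strictly preperiodic, with the first relation $f^{r+1}(\infty)=f^{s+1}(\infty)$ for $r>s\ge1$, and that $f$ is not the map in the next item. Then $G^\geom$ is conjugate to an explicit group which depends only on $A$, $r$, $s$, the element $\omega:=f^r(\infty)-f^s(\infty)$ of~$A$, and a group $\Sigma$ of sequences in $A$ determined by $L$ and the multiplier $\lambda$ of the postcritical cycle. The extension $k_\infty/k$ is finite and explicit: see again Theorems \ref{GeomThm} and~\ref{ArithThm}. If $q=p$ and $\lambda$ has degree $d$ over~$\BF_p$, the group $\Sigma$ is defined by the minimal polynomial of~$\lambda$, and the Hausdorff dimension is
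$$1-3\cdot2^{-1-(r-1)d}\quad\text{if $p=2$ and $s=1$,}\qquad 1-p^{1-s-(r-s)d}\quad\text{otherwise:}$$
see Corollary~\ref{DegreeP}.

\item The one exception, up to conjugacy, is the Latt\`es map $x+1/x$ in characteristic~$2$, whose group is dihedral: see Proposition~\ref{Lattes}.
\end{itemize}

Section \ref{Groups} treats the explicit groups on their own. Its main result, Theorem~\ref{SemiRigid}, is a \emph{semirigidity} statement: conjugating each of the generating subgroups independently under $W$ does not change the conjugacy class of the group they generate. Section \ref{Morphisms} shows that the inertia groups of the tower are conjugate to these generating subgroups. They are elementary abelian, but in general not cyclic and often infinite. The orders and the constant fields are then found together, by matching a lower bound from group theory with an upper bound from explicit subfields.

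For tame ramification the corresponding problem was solved by Pink for quadratic polynomials \cite{PinkA} and for quadratic morphisms with an infinite postcritical orbit \cite{PinkB}, and by Adams--Hyde \cite{AH} for the polynomials $ax^d+b$ with $d$ prime to the characteristic. The notion of semirigidity, its proof by induction on the level, and the use of sign homomorphisms are due to Pink; see \cite{PinkA} and \cite[\S4.1, \S4.5]{PinkB}. An invariant like $\omega$ occurs in \cite{AH}, where the constant field in the periodic case is cyclotomic. For wild ramification, Juul \cite{Juul} treats quadratic polynomials and quadratic morphisms with an infinite critical orbit in characteristic~$2$, and Tedeschi \cite{Ted} treats additive polynomials. For $q=p$, $(s,r)=(1,2)$ and finite $\Sigma$ our abstract groups are closures of groups introduced by \v Suni\'c \cite{Sunic}. That simple poles keep the ramification in Artin--Schreier towers under control is an idea of Garcia--Stichtenoth \cite{GS}. The proofs below use only standard facts on pro-$p$-groups and algebraic curves.

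\section{The abstract groups}\label{Groups}

\subsection{Notation}

Fix an elementary abelian $p$-group $A$ of order $q=p^e>1$, written additively, and let $T$ be the rooted tree of finite words in~$A$. Put $W_0:=1$ and $W_{n+1}:=W_n^A\rtimes A$. The inverse limit $W=W^A\rtimes A$ is a pro-$p$-group acting on~$T$: an element $a\in A$ adds $a$ to the first letter, and $(g_x)_{x\in A}$ acts by $g_x$ on the subtree at the vertex~$x$. The image in $W_n$ of an element $g$ or a subgroup $X$ of $W$ is written $g|_n$ or~$X_n$. The \emph{Hausdorff dimension} of a closed subgroup $X$ is $\lim_n\log|X_n|/\log|W_n|$, if this limit exists.

Let $\iota_x(g)\in W^A$ have the component $g$ at $x$ and $1$ elsewhere, so that $a\,\iota_x(g)\,a^{-1}=\iota_{x+a}(g)$. Let $\diag(g)$ have all components equal to~$g$; it commutes with~$A$. An element of $W^A$ is \emph{supported on} $Y\subset A$ if its components outside $Y$ are trivial.

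Let $\sgn_1\colon W\to A$ be the projection, and put $\sgn_{n+1}((g_x)_x\,a):=\sum_x\sgn_n(g_x)$. By induction, $(\sgn_1,\dots,\sgn_n)$ identifies the abelianization of $W_n$ with~$A^n$.

Two homomorphisms $\beta,\beta'$ from a group $I$ to $W$ or $W_n$ are \emph{conjugate under} a subgroup $X$ if $\beta'=g\beta g^{-1}$ for some $g\in X$.

\begin{Lem}\label{Basic}
\begin{enumerate}
\item[(a)] Let $X\subset W$ be a closed subgroup. If two homomorphisms $I\to W$ are conjugate under $X_n$ on every level~$n$, they are conjugate under~$X$.
\item[(b)] If a pro-$p$-group is topologically generated by all conjugates of certain subgroups, it is topologically generated by any choice of one conjugate of each.
\item[(c)] Let $\beta,\beta'\colon I\to W_{n+1}$ be homomorphisms such that $\sgn_1\circ\beta=\sgn_1\circ\beta'$ is surjective, with kernel~$I'$. If the components at $0$ of $\beta|_{I'}$ and $\beta'|_{I'}$ are conjugate under~$W_n$, then $\beta$ and $\beta'$ are conjugate under~$W_{n+1}$.
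\end{enumerate}
\end{Lem}

\begin{proof}
Part (a) follows from compactness, and (b) by passing to the Frattini quotient. In (c) let $g_0\in W_n$ conjugate the first component to the second. For $x\in A$ choose $\gamma_x\in I$ with $\sgn_1(\beta(\gamma_x))=x$. Let $g\in W_n^A$ act on the subtree at $x$ like $\beta'(\gamma_x)\,\iota_0(g_0)\,\beta(\gamma_x)^{-1}$. This does not depend on the choice of~$\gamma_x$. Computing $g$ once with $\gamma_x$ and once with $\gamma\gamma_x$ gives $g\beta(\gamma)=\beta'(\gamma)g$ for all $\gamma\in I$.
\end{proof}

\subsection{Generators and self-similarity}\label{Setup}

Let $A^\BN$ be the group of sequences $\alpha=(\alpha_0,\alpha_1,\dots)$ in~$A$, with the shift $S\alpha:=(\alpha_1,\alpha_2,\dots)$. We consider two types of data.

\begin{itemize}
\item \emph{Periodic type:} an integer $r\ge2$. Here we put $s:=0$ and $\Sigma:=A^\BN$.
\item \emph{Preperiodic type:} integers $r>s\ge1$, a nonzero element $\omega\in A$, and a closed subgroup $\Sigma\subset A^\BN$ such that $S\Sigma=\Sigma$ and $\alpha\mapsto\alpha_0$ maps $\Sigma$ onto~$A$. We require in addition:
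\begin{equation}\label{NonExc}
\text{if $q=2$ and $r=s+1$, some $\alpha\in\Sigma$ has $\alpha_0=0$ and $\alpha_1\ne0$.}
\end{equation}
\end{itemize}

In both types put $m:=r-s$, and put $I_i:=A$ for $1\le i\le s$ and $I_i:=\Sigma$ for $s<i\le r$. By induction on the level there are unique continuous homomorphisms $b_i\colon I_i\to W$ with
\begin{equation}\label{Rec}
\left\{\begin{array}{ll}
b_1(\alpha)=\diag(b_r(S\alpha))\,\alpha_0 & \text{in the periodic type,}\\[3pt]
b_1(a)=a & \text{in the preperiodic type,}\\[3pt]
b_{s+1}(\alpha)=\iota_0(b_s(\alpha_0))\,\iota_\omega(b_r(S\alpha)) & \text{in the preperiodic type,}\\[3pt]
b_i=\iota_0\circ b_{i-1} & \text{for all $i\ne1,s+1$.}
\end{array}\right.
\end{equation}
Let $B_i$ be the image of~$b_i$, and let $G\subset W$ be the closed subgroup generated by $B_1,\dots,B_r$. Put $G^1:=G\cap W^A$.

\begin{Prop}\label{SelfSim}
We have $A\subset G\subset G^A\rtimes A$, and each of the projections $G^1\to G$ is surjective.
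\end{Prop}

\begin{proof}
The inclusions follow from (\ref{Rec}). The group $G^1$ contains $B_2,\dots,B_r$, and in the periodic type also $\diag(B_r)$. Every $B_i$ occurs as a projection of one of these groups. Since $A$ normalizes $G^1$ and permutes the components transitively, the last assertion follows.
\end{proof}

For all $n\ge0$ we set
$$j(n):=\max\{0,\lfloor(n-s)/m\rfloor\}.$$

\begin{Prop}\label{Invisible}
If $\alpha\in\Sigma$ satisfies $\alpha_i=0$ for all $i<j(n)$, then $b_r(\alpha)|_n=1$.
\end{Prop}

\begin{proof}
By induction on $n$, the relations (\ref{Rec}) show that $b_i|_n=1$ whenever $i>n$. This settles the case $n<r$. If $n\ge r$, then $\alpha_0=0$, and so $b_r(\alpha)|_n$ is trivial as soon as $b_r(S\alpha)|_{n-m}$ is. As $j(n-m)=j(n)-1$, we conclude by induction.
\end{proof}

\begin{Prop}\label{Recover}
In the preperiodic type, the image of $G$ under $(\sgn_{s+1+jm})_{j\ge0}$ is~$\Sigma$. Hence, for fixed $r$ and~$s$, the conjugacy class of $G$ under $W$ determines~$\Sigma$.
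\end{Prop}

\begin{proof}
Induction on $n$ gives the following. For $i\le s$, the sign $\sgn_n(b_i(a))$ is $a$ if $n=i$ and $0$ otherwise. For $i>s$, the sign $\sgn_n(b_i(\alpha))$ is $\alpha_j$ if $n=i+jm$ with $j\ge0$, and $0$ otherwise. So the given homomorphism sends $b_{s+1}(\alpha)$ to $\alpha$ and kills all other~$B_i$.
\end{proof}

\subsection{A normal subgroup and its quotient}\label{Quotient}

In this subsection we fix a level $n\ge1$ and write $b_i$ and $B_i$ also for their images in~$G_n$. Put
$$H:=\{g\in G_n\mid\iota_0(g)\in G_{n+1}\}.$$
By Proposition \ref{SelfSim} this is a normal subgroup of~$G_n$, and $H^A\subset G_{n+1}$. Put $D:=G_n/H$, and denote images in $D$ by a bar. The last line of (\ref{Rec}) shows that
\begin{equation}\label{InH}
B_i\subset H\quad\text{for all $i\ne s,r$.}
\end{equation}
Thus $D=\bar B_r$ in the periodic type. For the rest of the subsection we consider the preperiodic type, where $D$ is generated by $\bar B_s$ and~$\bar B_r$.

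\begin{Lem}\label{Support}
Let $p=2$. There exist a subgroup $B'\subset B_r$ with $\bar B'=\bar B_r$ and a proper subset $Y\subset A$, such that $B'$ is supported on $Y$ and the set $A':=\{a\in A\mid(Y+a)\cap Y=\emptyset\}$ generates~$A$. One can take $B'=B_r$ unless $q=2$ and $m=1$, in which case one can take $Y=\{\omega\}$.
\end{Lem}

\begin{proof}
If $m\ge2$, take $Y=\{0\}$. If $m=1$ and $q>2$, take $Y=\{0,\omega\}$; then $A'=A\smallsetminus\{0,\omega\}$ generates~$A$. If $m=1$ and $q=2$, let $B'$ consist of all $b_r(\alpha)$ with $\alpha_0=0$; this group is supported on~$\{\omega\}$. For $\alpha$ as in (\ref{NonExc}) the relations (\ref{Rec}) give $b_r(S\alpha)\in H$. Since the first entry of $S\alpha$ is nonzero, this element and $B'$ generate~$B_r$.
\end{proof}

\begin{Prop}\label{Abelian}
If $p$ is odd or $s\ge2$, then $D$ is abelian.
\end{Prop}

\begin{proof}
Let $p$ be odd. For $\alpha,\alpha'\in\Sigma$ the group $G_{n+1}$ contains the elements
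$$\iota_0(b_s(\alpha_0))\,\iota_\omega(b_r(S\alpha))\qquad\text{and}\qquad\iota_{-\omega}(b_s(\alpha'_0))\,\iota_0(b_r(S\alpha')).$$
As $\omega\ne-\omega$, their commutator is $\iota_0([b_s(\alpha_0),b_r(S\alpha')])$. Hence $[B_s,B_r]\subset H$.

Let $p=2$ and $s\ge2$. Then $B_s$ is supported on~$\{0\}$, and $A=B_1\subset H$ by (\ref{InH}). Since $Y\ne A$, some conjugate of $B'$ under $A$ is supported away from~$0$. This conjugate commutes with $B_s$ and has the image $\bar B_r$ in~$D$.
\end{proof}

\begin{Prop}\label{Heis}
Let $p=2$ and $s=1$.
\begin{enumerate}
\item[(a)] There is an automorphism $\tau$ of $D$ with $\tau^2=\mathrm{id}$ and $\tau(\bar B_1)=\bar B_r$, such that $\iota_0(g)\,\iota_\omega(g')\in G_{n+1}$ for all $g,g'\in G_n$ with $\bar g'=\tau(\bar g)$.
\item[(b)] The group $[D,D]$ is central in $D$ and generated by the images of the commutators $[a,b]$ with $a\in A'$ and $b\in B'$.
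\end{enumerate}
\end{Prop}

\begin{proof}
Let $Q\subset G_n\times G_n$ be generated by the pairs $(b_1(\alpha_0),b_r(S\alpha))$ and $(b_r(S\alpha),b_1(\alpha_0))$ for all $\alpha\in\Sigma$. Conjugation by $\omega$ interchanges the components $0$ and~$\omega$, so $\iota_0(g)\,\iota_\omega(g')\in G_{n+1}$ for all $(g,g')\in Q$. For such a pair, $g$ therefore lies in $H$ if and only if $g'$ does. The image of $Q$ in $D\times D$ is symmetric and surjects onto both factors, so it is the graph of an automorphism $\tau$ with $\tau^2=\mathrm{id}$. As $H^A\subset G_{n+1}$, this proves~(a).

For (b) recall that $B_1=A$. For $a\in A'$ the groups $B'$ and $aB'a^{-1}$ have disjoint supports. Hence $[\bar a,\bar b]$ centralizes $\bar B_r$ for all $\bar b\in\bar B_r$. Now take $a,a'\in A'$ and put $z:=[\bar a,\tau(\bar a')]$. Both $z$ and $\tau(z)=[\bar a',\tau(\bar a)]^{-1}$ centralize~$\bar B_r$. So $z$ centralizes $\bar B_r$ and~$\bar B_1$ and is central. The elements $\bar a$ and $\tau(\bar a')$ generate~$D$, so these central elements generate $[D,D]$.
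\end{proof}

\begin{Prop}\label{Product}
Let $Z_i$ denote the centralizer of $B_i$ in~$G_n$. Then $G_n=Z_s\,H\,Z_r$.
\end{Prop}

\begin{proof}
We have $B_i\subset Z_i$ and $D=\bar B_s\,[D,D]\,\bar B_r$. So it suffices to show that $[D,D]$ lies in $\bar Z_s$ or in~$\bar Z_r$. By Proposition \ref{Abelian} we may assume that $p=2$ and $s=1$. Consider the generators $[a,b]$ from Proposition \ref{Heis}~(b). If $B'=B_r$, they all lie in~$Z_r$, because $aba^{-1}$ and $B_r$ have disjoint supports. Otherwise $q=2$ and $a=\omega$ and $b=\iota_\omega(g)$ with $g^2=1$. Then $[a,b]=\diag(g)$ commutes with $A=B_s$.
\end{proof}

\subsection{Size}\label{Size}

In the preperiodic type let $p^{d_j}$ be the index in $A$ of the subgroup
$$A_j:=\{\alpha_0\mid\alpha\in\Sigma,\ \alpha_1=\dots=\alpha_j=0\}.$$
Thus $0=d_0\le d_1\le\dots\le e$. Put $\epsilon_j:=d_j+d_j^2/2$ if $p=2$ and $s=1$, and $\epsilon_j:=d_j$ otherwise. For all $n\ge0$ define
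$$\delta_n:=\begin{cases}(q-1)\,e\,j(n)&\text{in the periodic type,}\\ q\,\epsilon_{j(n)}&\text{in the preperiodic type.}\end{cases}$$

\begin{Prop}\label{Lower}
For all $n\ge0$ we have $|G_{n+1}|\ge q\,p^{-\delta_n}\,|G_n|^q$.
\end{Prop}

\begin{proof}
This is clear for $n=0$. Let $n\ge1$ and $j:=j(n)$, and keep the notation of Subsection~\ref{Quotient}. Since $H^A\subset G^1_{n+1}$, we must show that the image $X$ of $G^1_{n+1}$ in $D^A$ has index at most~$p^{\delta_n}$.

In the periodic type $D=\bar B_r$ has order at most $q^j$ by Proposition~\ref{Invisible}, and $X$ contains the diagonal. So the index is at most $q^{j(q-1)}$.

In the preperiodic type, Proposition \ref{Invisible} and (\ref{Rec}) show that $b_s(A_j)\subset H$. Hence $|\bar B_s|\le p^{d_j}$. If $p$ is odd or $s\ge2$, then $D=\bar B_s\bar B_r$ is abelian, and the conjugates of $B_{s+1}$ under $A$ show that $D^A=\bar B_s^A\cdot X$. So the index is at most~$p^{qd_j}$.

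Finally let $p=2$ and $s=1$. By Proposition \ref{Heis} we have $|\bar B_r|=|\bar B_1|\le2^{d_j}$, and $[D,D]$ is a quotient of $\bar B_1\otimes\bar B_r$. Thus $|D|\le2^{2d_j+d_j^2}$. For each of the $q/2$ cosets of $\{0,\omega\}$ in~$A$, the group $X$ contains a copy of the graph of $\tau$ supported on that coset. So the index is at most $|D|^{q/2}\le2^{\delta_n}$.
\end{proof}

We will see in Theorem \ref{ArithThm} that equality holds whenever the data come from a morphism.

\subsection{Conjugacy of generating subgroups}

\begin{Thm}\label{SemiRigid}
For $1\le i\le r$ let $\beta_i\colon I_i\to W$ be a homomorphism which is conjugate to $b_i$ under~$W$. Then there is a single $w\in W$ such that each $w\beta_iw^{-1}$ is conjugate to $b_i$ under~$G$. In particular, the closed subgroup generated by the images of the $\beta_i$ is $w^{-1}Gw$.
\end{Thm}

\begin{proof}
The last sentence follows from Lemma \ref{Basic}~(b). By compactness and Lemma \ref{Basic}~(a) it suffices to prove the analogous statement for homomorphisms to~$W_n$, for every~$n$. For $n=0$ there is nothing to do. Assume the statement for~$n$, and consider homomorphisms $\beta_i$ to~$W_{n+1}$.

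After a simultaneous conjugation we have $\beta_1=b_1|_{n+1}$. By (\ref{Rec}), for each $i\ne1,s+1$ we can write
$$\beta_i=\iota_{x_i}\circ\beta'_{i-1}$$
with $x_i\in A$ and a homomorphism $\beta'_{i-1}$ which is conjugate to $b_{i-1}|_n$ under~$W_n$. In the preperiodic type we likewise have
$$\beta_{s+1}(\alpha)=\iota_x(\beta'_s(\alpha_0))\,\iota_{x+\omega}(\beta'_r(S\alpha))$$
with $x\in A$ and homomorphisms $\beta'_s$, $\beta'_r$ conjugate to $b_s|_n$,~$b_r|_n$. In the periodic type we put $\beta'_r:=b_r|_n$. Now $\beta'_1,\dots,\beta'_r$ have each been defined exactly once. The induction hypothesis provides $u\in W_n$ and $g_i\in G_n$ with
$$u\beta'_iu^{-1}=g_i\,(b_i|_n)\,g_i^{-1}\qquad\text{for all $i$.}$$
We are free to multiply $u$ and all $g_i$ on the left by one element of~$G_n$, and to multiply each $g_i$ on the right by an element of $G_n$ which centralizes~$b_i|_n$.

In the periodic type we use this to achieve $g_r=1$. Then $u$ centralizes~$b_r|_n$. In the preperiodic type we first achieve $g_s=1$, and write $g_r=z_shz_r$ with $z_s\in Z_s$ and $h\in H$ and $z_r\in Z_r$ by Proposition~\ref{Product}. (For $n=0$ all these elements are trivial.) Multiplying on the left by~$z_s^{-1}$ and then adjusting on the right, we achieve $g_s=1$ and $g_r=h$.

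We claim that $w:=\diag(u)$ has the required property. In both types it centralizes $b_1|_{n+1}$. For $i\ne1,s+1$, Proposition \ref{SelfSim} yields an element $y\in G^1_{n+1}$ whose component at $0$ is~$g_{i-1}$. Then $w\beta_iw^{-1}$ is the conjugate of $b_i|_{n+1}$ by $x_iy\in G_{n+1}$. In the preperiodic type, finally, $w\beta_{s+1}w^{-1}$ is the conjugate of $b_{s+1}|_{n+1}$ by $x\,\iota_\omega(h)$, which lies in $G_{n+1}$ because $h\in H$.
\end{proof}

\section{Artin--Schreier morphisms}\label{Morphisms}

\subsection{Adjoint polynomials}

Write $\wp(y):=y^p-y$. For a separable additive polynomial $L=\sum_{i=0}^el_iX^{p^i}\in k[X]$ of degree $q=p^e$ and for $w\in\bar k$ put
$$L^*(w):=\sum_{i=0}^e(wl_i)^{1/p^i}\qquad\text{and}\qquad\Lambda_w(X):=\sum_{i=1}^e\sum_{\nu=1}^i\bigl(wl_iX^{p^i}\bigr)^{1/p^\nu}.$$
Then $\Lambda_w$ is an additive polynomial over~$k(w)$, and a telescoping sum gives
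\begin{equation}\label{Adj}
w\,L(X)=L^*(w)\,X+\wp(\Lambda_w(X)).
\end{equation}
The map $L^*$ is the adjoint of Ore \cite{Ore}. The pairing below is that of Elkies and Poonen; see \cite{Poonen}.

\begin{Lem}\label{Pairing}
\begin{enumerate}
\item[(a)] The map $L^*\colon\bar k\to\bar k$ is $\BF_p$-linear and surjective, with a kernel of order~$q$.
\item[(b)] The formula $\langle v,a\rangle:=\Lambda_v(a)$ defines a perfect pairing $\Ker(L^*)\times\Ker(L)\to\BF_p$, and $k(\Ker(L^*))=k(\Ker(L))$.
\item[(c)] For any two such polynomials we have $(L_1\circ L_2)^*=L_2^*\circ L_1^*$.
\end{enumerate}
\end{Lem}

\begin{proof}
Part (a) holds because $L^*(w)^q$ is a separable additive polynomial of degree $q$ in~$w$. By (\ref{Adj}) the pairing has values in~$\BF_p$. For $v\ne0$ the polynomial $\Lambda_v$ has degree $q/p$ and thus cannot vanish on all of $\Ker(L)$. So the pairing is perfect. It is invariant under $\Gal(\bar k/k)$, which gives~(b). Part (c) holds because $L^*(w)$ is the unique scalar with $wL(X)\equiv L^*(w)X$ modulo $\wp(\bar k[X])$.
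\end{proof}

\subsection{The data attached to a morphism}\label{Data}

Let $f$ be an Artin--Schreier morphism of degree $q$ over~$k$. Its Galois group is a $p$-subgroup of $\mathrm{PGL}_2(\bar k)$. A nontrivial central element is unipotent and has a unique fixed point, so the whole group fixes this point and acts on its complement by translations. The fixed point is the only critical point of~$f$ and is therefore $k$-rational. We move it to~$\infty$. By assumption $f(\infty)\ne\infty$, so after a translation $f(\infty)=0$. Then $1/f$ is a polynomial of degree $q$ which is invariant under $q$ translations. This gives the form (\ref{NormalForm}), with $L$ as above and $c\in k$. Put
$$A:=\Ker(L),\qquad V:=\Ker(L^*),\qquad P_i:=f^i(\infty).$$
Thus $P_1=0$. The fiber of $f$ over $0$ is $\{\infty\}$, all other fibers are cosets of~$A$, and $f'=-l_0f^2$. There are three cases.

\medskip\noindent\emph{The infinite case:} the $P_i$ are all distinct.

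\medskip\noindent\emph{The periodic case:} $P_r=\infty$ for a minimal $r\ge2$. This $r$ is a datum of periodic type. As $f^{r-1}$ is unramified at~$0$, we have $f^{r-1}(t)=\mu/t+O(1)$ near $t=0$ for some $\mu\in k^\times$. Put $\varphi:=\mu L$, so that $f^r(x)=\varphi(x)+O(1)$ near~$\infty$.

\medskip\noindent\emph{The preperiodic case:} $P_1,\dots,P_r$ are distinct and different from~$\infty$, and $P_{r+1}=P_{s+1}$ with $r>s\ge1$. Then $\omega:=P_r-P_s$ is a nonzero element of~$A$. The postcritical cycle has length $m=r-s$ and multiplier $\lambda:=(f^m)'(P_r)\in k^\times$. Put $\Delta_i:=(f^{i-1})'(0)$. Since $f'(P_s)=f'(P_r)$, the chain rule gives
\begin{equation}\label{Chain}
\Delta_{s+im}=\lambda^i\Delta_s\qquad\text{for all $i\ge0$.}
\end{equation}
Let $\Sigma\subset A^\BN$ be the closed subgroup of all $\alpha$ with
$$\sum_i\langle v_i,\alpha_i\rangle=0\quad\text{for every finite sequence of $v_i\in V$ such that}\quad\sum_i\lambda^iv_i=0.$$
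Equivalently, $\alpha$ lies in $\Sigma$ if and only if there is an $\BF_p$-linear form $\xi\colon\bar k\to\BF_p$ with $\langle v,\alpha_i\rangle=\xi(\lambda^iv)$ for all $v\in V$ and $i\ge0$. This description shows that $S\Sigma=\Sigma$, that $\alpha\mapsto\alpha_0$ is surjective, and that the group $A_j$ of Subsection \ref{Size} is the annihilator of
$$U_j:=V\cap(\lambda V+\dots+\lambda^jV).$$
Hence $d_j=\dim_{\BF_p}U_j$.

We call $f$ \emph{exceptional} if it is in the preperiodic case with $q=2$ and $m=1$ and $\lambda=1$. If $q=2$ and $\lambda\ne1$, the lines $V$ and $\lambda V$ are distinct, so (\ref{NonExc}) holds. Thus $(r,s,\omega,\Sigma)$ is a datum of preperiodic type unless $f$ is exceptional. Until Subsection \ref{Examples} we assume that $f$ is not exceptional.

\subsection{Inertia groups}

Consider a field $F\supset\bar k$ with absolute Galois group~$\Gamma_F$, and an element $z\in F\smallsetminus\bar k$. For every iterated preimage $y$ of~$z$, including $z$ itself, choose one preimage $y'$ of $y$ and label the preimage $y'+a$ by $a\in A$. This identifies the preimage tree of $z$ with $T$ and yields a homomorphism $\rho_z\colon\Gamma_F\to W$. Other choices conjugate $\rho_z$ under~$W$. For $F=\bar k(t)$ the image of $\rho_t$ is~$G^\geom$.

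Now let $F=\bar k((u))$. For $h\in F$ let $\chi_h\colon\Gamma_F\to\BF_p$ be the character $\gamma\mapsto\gamma(y)-y$, where $\wp(y)=h$. It depends only on $h$ modulo~$\wp(F)$, and $\wp(F)$ contains $\bar k[[u]]$. No element with a simple pole lies in~$\wp(F)$. So by Artin--Schreier theory every $\BF_p$-linear form on $\bar k$ has the shape $w\mapsto\chi_{w/u}(\gamma)$ for some $\gamma\in\Gamma_F$.

We fix $\BF_p$-linear maps $\psi_i\colon V\to\bar k$, where $\psi_0$ is the inclusion. In the preperiodic case put $\psi_i(v):=\lambda^iv$. In the periodic case choose them such that $\mu L^*\circ\psi_{i+1}=\psi_i$. Define a homomorphism $\alpha^u\colon\Gamma_F\to A^\BN$ by
$$\langle v,\alpha^u_i(\gamma)\rangle=\chi_{\psi_i(v)/u}(\gamma)\qquad\text{for all $v\in V$.}$$
Its image is~$\Sigma$. In the preperiodic case this follows from the second description of~$\Sigma$. In the periodic case it holds because $\sum_{i\le j}\psi_i(v_i)=0$ forces all $v_i=0$, as one sees by applying $(\mu L^*)^j$ and descending on~$j$.

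In the infinite case we use only the surjection $\alpha^u_0\colon\Gamma_F\to A$. There we put $s:=\infty$ and $b_1(a):=a$ and $b_i:=\iota_0\circ b_{i-1}$ for all $i\ge2$.

\begin{Prop}\label{Inertia}
Let $1\le i\le r$, or $i\ge1$ in the infinite case, and put $z_i:=f^{i-1}(u)$. Then $\rho_{z_i}$ is conjugate under $W$ to $b_i\circ\alpha^u_0$ if $i\le s$, and to $b_i\circ\alpha^u$ if $i>s$.
\end{Prop}

\begin{proof}
By Lemma \ref{Basic}~(a) it suffices to prove this on every level. We use induction on the level, for all $i$ and all pairs $(F,u)$ at once. Assume the statement on level~$n$. Note that by Hensel's lemma $\rho_z$ is trivial whenever the reduction of $z$ in $\BP^1(\bar k)$ is not one of the~$P_\nu$ with $\nu\ge1$.

\emph{Let $i\ge2$.} The preimages of $z_i$ are the elements $z_{i-1}+a$ of~$F$, with the reductions $P_{i-1}+a$. So $\rho_{z_i}$ has values in $W^A$, with the components $\rho_{z_{i-1}+a}$. If $i\ne s+1$, only the component $a=0$ can be nontrivial, and the statement follows from the induction hypothesis. If $i=s+1$, there is also the component $a=\omega$. As $f^{r-1}$ is unramified at~$0$, there is a uniformizer $u'$ of $F$ with $f^{r-1}(u')=z_s+\omega$. Comparing linear terms and using (\ref{Chain}) we find that $1/u'=\lambda/u+O(1)$. Therefore $\alpha^{u'}=S\alpha^u$. By the induction hypothesis for $(F,u)$ and $(F,u')$, the two components are conjugate on level $n$ to $b_s\circ\alpha_0^u$ and $b_r\circ S\alpha^u$, as required by~(\ref{Rec}).

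\emph{Let $i=1$.} Let $x$ be the preimage of $u$ with the label~$0$, so that $L(x)+c=1/u$. Then $F':=F(x)$ is totally ramified of degree $q$ over~$F$, with the uniformizer~$1/x$. By (\ref{Adj}) we have $\wp(\Lambda_v(x))=v/u-vc$ for all $v\in V$. Hence $\gamma(x)=x+\alpha_0^u(\gamma)$, that is, $\sgn_1\circ\rho_u=\alpha^u_0$. On the kernel $\Gamma_{F'}$ of this map, the component of $\rho_u$ at $0$ is~$\rho_x$. By Lemma \ref{Basic}~(c) it remains to identify $\rho_x$ on level~$n$.

Outside the periodic case the reduction $\infty$ of $x$ is not postcritical, so $\rho_x$ is trivial, as required. In the periodic case there is a uniformizer $u'$ of $F'$ with $f^{r-1}(u')=x$, and then $x=\mu/u'+O(1)$. Using (\ref{Adj}) we find modulo $\wp(F')$ that
$$\psi_{\nu+1}(v)/u\ \equiv\ \psi_{\nu+1}(v)\,L(x)\ \equiv\ L^*(\psi_{\nu+1}(v))\,x\ \equiv\ \psi_\nu(v)/u'.$$
Thus $\alpha^{u'}=S\alpha^u$ on~$\Gamma_{F'}$. By the induction hypothesis for $(F',u')$, the homomorphism $\rho_x$ is conjugate on level $n$ to $b_r\circ S\alpha^u$, which is the component at $0$ of $b_1\circ\alpha^u$.
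\end{proof}

\subsection{Geometric iterated monodromy groups}

\begin{Thm}\label{GeomThm}
\begin{enumerate}
\item[(a)] In the infinite case we have $G^\geom=W$, and $k_n=k(A)$ for all $n\ge1$.
\item[(b)] In the periodic case and in the non-exceptional preperiodic case, $G^\geom$ is conjugate under $W$ to the group $G$ defined by (\ref{Rec}) from the data in Subsection~\ref{Data}.
\end{enumerate}
\end{Thm}

\begin{proof}
The substitution $t\mapsto z_i$ identifies $\bar k((u))$ with the completion of $\bar k(t)$ at~$P_i$. By Proposition~\ref{Inertia}, an inertia subgroup of $G^\geom$ above $P_i$ is therefore conjugate under $W$ to the image of~$b_i$. All other points are unramified. Since $\BP^1_{\bar k}$ is simply connected, $G^\geom$ is topologically generated by its inertia subgroups, and by Lemma \ref{Basic}~(b) one of them above each $P_i$ suffices. Now (b) follows from Theorem~\ref{SemiRigid}.

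In the infinite case $\sgn_n(b_i(a))$ is $a$ for $n=i$ and $0$ otherwise. So $G^\geom$ surjects onto the abelianization of each $p$-group $W_n$ and is thus equal to~$W$. Over $k(A)$ the arithmetic group on level $n$ also lies in~$W_n$, so $k_n\subset k(A)$. Conversely, the elements of $A$ are differences of preimages of~$t$ and lie in~$K_1$.
\end{proof}

\subsection{Common subfields}\label{Subfields}

{}From now on we exclude the infinite case. In the preperiodic case put
$$\kappa:=\begin{cases}-c-1/\omega&\text{if $s=1$,}\\ \Delta_s\,(1/P_s-1/P_r)&\text{if $s\ge2$.}\end{cases}$$
For $j\ge0$ we define an increasing sequence of finite extensions of $k$ by
$$C_j:=\begin{cases}
k\bigl(\Ker(\varphi^{j+1})\bigr)&\text{in the periodic case,}\\[3pt]
k\bigl(A,\ \wp^{-1}(vv'/\omega^2)\text{ for }v,v'\in U_j\bigr)&\text{if $p=2$ and $s=1$,}\\[3pt]
k\bigl(A,\ \wp^{-1}(\kappa v)\text{ for }v\in U_j\bigr)&\text{in all other preperiodic cases.}
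\end{cases}$$

\begin{Prop}\label{Upper}
Let $n\ge0$ and $j:=j(n)$.
\begin{enumerate}
\item[(a)] We have $C_j\subset k_{n+1}$.
\item[(b)] If $C_j=k$, then $[K_{n+1}:k(t)]\le q\,p^{-\delta_n}\,[K_n:k(t)]^q$.
\end{enumerate}
\end{Prop}

The proof occupies the rest of this subsection. Since $A$ lies in both $K_1$ and~$C_j$, we may assume that $A\subset k$. Then also $V\subset k$ by Lemma~\ref{Pairing}. Fix $x$ with $f(x)=t$, so that $K_1=k(x)$. For a Galois extension $M$ of $k(t)$ and an element $z$ transcendental over~$k$, let $M(z)$ be the extension of $k(z)$ obtained by substituting $z$ for~$t$. Then $K_{n+1}$ is the compositum of the fields $K_n(x+a)$ for all $a\in A$. For $h\in k(t)$ put $\operatorname{Tr}h:=\sum_{a\in A}h(x+a)\in k(t)$.

\begin{Lem}\label{Trace}
\begin{enumerate}
\item[(a)] If $h\in k(t)$ lies in $\wp(K_i)$, then $h(x+a)$ for all $a\in A$ and $\operatorname{Tr}h$ lie in $\wp(K_{i+1})$.
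\item[(b)] Let $M\subset K_n$ be Galois of degree $p^\nu$ over~$k(t)$. If the compositum of all $M(x+a)$ has degree at most $p^{q\nu-\delta_n}$ over~$k(x)$, the inequality in Proposition \ref{Upper}~(b) holds.
\end{enumerate}
\end{Lem}

\begin{proof}
In (a) we have $h(x+a)\in\wp(K_i(x+a))$, and $\wp$ is additive. In (b), adjoining each of the $q$ fields $K_n(x+a)$ to the compositum multiplies the degree by at most $p^{-\nu}[K_n:k(t)]$.
\end{proof}

\begin{Lem}\label{PerLem}
Proposition \ref{Upper} holds in the periodic case.
\end{Lem}

\begin{proof}
Put $V_i:=\Ker((\mu L^*)^i)$, a group of order~$q^i$. The map $\mu L^*$ is the adjoint of $L(\mu X)=\mu^{-1}\varphi(\mu X)$. So Lemma \ref{Pairing} shows that $C_j=k(V_{j+1})$. Assume first that $C_j=k$. We claim that for all $0\le i\le j$
\begin{align}
wt/\mu&\in k+\wp(K_{ir})&&\text{for all $w\in V_i$,}\label{Per1}\\
w/t&\in k+\wp(K_{ir+1})&&\text{for all $w\in V_{i+1}$.}\label{Per2}
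\end{align}
For $i=0$ the assertion (\ref{Per1}) is trivial. For $w\in V_{i+1}$ the equation (\ref{Adj}) gives
$$w/t=wL(x)+wc=\bigl(\mu L^*(w)\bigr)\,x/\mu+wc+\wp(\Lambda_w(x)).$$
So (\ref{Per1}), with $x$ in place of~$t$, implies (\ref{Per2}). Next suppose that $h\in k(t)$ has its only pole at~$P_\nu$, where $1\le\nu<r$. Then $\operatorname{Tr}h$ has its only pole at~$P_{\nu+1}$, and $(\operatorname{Tr}h)\circ f-h$ is regular at~$P_\nu$. Thus $\operatorname{Tr}^{r-1}(w/t)$ is a polynomial whose composite with $f^{r-1}$ has the principal part $w/t$ at~$0$. It therefore lies in $wt/\mu+k$. By Lemma \ref{Trace}~(a), the assertion (\ref{Per2}) for $i$ implies (\ref{Per1}) for $i+1$. This proves the claim.

For each $w$ in a basis of $V_j$ choose $c_w\in k$ with $wt/\mu+c_w\in\wp(K_n)$. The corresponding roots generate a subfield $M\subset K_n$ of degree $q^j$ over~$k(t)$. Write $w/\mu=L^*(w')$ with $w'\in V_{j+1}$. For $a\in A$ the equation (\ref{Adj}) gives $wa/\mu=-\wp(\Lambda_{w'}(a))\in\wp(k)$. Hence $M(x+a)=M(x)$, and Lemma \ref{Trace}~(b) with $\nu=ej$ yields~(b).

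For (a) take $w\in V_{j+1}$. By (\ref{Per2}) over $\bar k$ there is $y\in\bar kK_{n+1}$ with $\wp(y)=w/t$. Any $\sigma\in\Gal(\bar k/k_{n+1})$ extends to an automorphism of $\bar kK_{n+1}$ which is trivial on~$K_{n+1}$. This extension commutes with every $\gamma\in\Gal(\bar kK_{n+1}/\bar k(t))$. As $\gamma(y)-y\in\BF_p$, the element $\sigma(y)-y$ is fixed by all such~$\gamma$. Hence $(\sigma(w)-w)/t\in\wp(\bar k(t))$, which forces $\sigma(w)=w$.
\end{proof}

For the preperiodic case we introduce the functions
$$h_1:=\frac1t-c\qquad\text{and}\qquad h_i:=\Delta_i\Bigl(\frac1{t-P_i}+\frac1{P_i}\Bigr)\quad\text{for $i\ge2$.}$$

\begin{Lem}\label{Classes}
\begin{enumerate}
\item[(a)] For all $i\ge1$ we have $\operatorname{Tr}h_i=\Delta_il_0/L(x-P_i)=h_{i+1}$.
\item[(b)] For all $i\ge1$ and $v\in V$ we have $vh_i\in\wp(K_i)$.
\item[(c)] For all $i\ge1$ we have $h_{s+im}=\lambda^{i-1}h_r$.
\item[(d)] For all $v\in U_j$, both $vh_s$ and $vh_r/\lambda$ lie in $\wp(K_n)$.
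\end{enumerate}
\end{Lem}

\begin{proof}
Constants have trace zero, and $\sum_a1/(X+a)=l_0/L(X)$. This gives the first equality in~(a). The second follows from $L(x-P_i)=1/t-1/P_{i+1}$ and $\Delta_{i+1}=-l_0P_{i+1}^2\Delta_i$. Since $vh_1=\wp(\Lambda_v(x))$, part (b) follows from (a) and Lemma \ref{Trace}~(a). Part (c) follows from (\ref{Chain}) and $P_{s+im}=P_r$.

In (d) we may assume that $j\ge1$, so that $s+jm\le n$. Write $v=\sum_{i=1}^j\lambda^iv_i$ with $v_i\in V$. Then $vh_r/\lambda=\sum_iv_ih_{s+im}$ by~(c), and we apply~(b).
\end{proof}

\begin{Lem}
Proposition \ref{Upper} holds in the preperiodic case if $p$ is odd or $s\ge2$.
\end{Lem}

\begin{proof}
Since $\Delta_r=\lambda\Delta_s$ and $P_r=P_s+\omega$, we have
\begin{equation}\label{Kappa}
h_s(x)-h_r(x+\omega)/\lambda=\kappa.
\end{equation}
By Lemmas \ref{Classes}~(d) and \ref{Trace}~(a) it follows that $\kappa v\in\wp(K_{n+1})$ for all $v\in U_j$. This proves~(a).

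Let $M\subset K_n$ be generated over $k(t)$ by $\wp^{-1}(vh_s)$ and $\wp^{-1}(vh_r/\lambda)$ for all $v\in U_j$. The function $vh_s+v'h_r/\lambda$ has a simple pole unless $v=v'=0$, so $M$ has degree~$p^{2d_j}$. If $C_j=k$, then by (\ref{Kappa}) the compositum of all $M(x+a)$ is generated over $k(x)$ by the elements $\wp^{-1}(vh_s(x+a))$ alone. Its degree is thus at most~$p^{qd_j}$, and Lemma \ref{Trace}~(b) yields~(b).
\end{proof}

\begin{Lem}
Proposition \ref{Upper} holds if $p=2$ and $s=1$.
\end{Lem}

\begin{proof}
If $U_j=0$, we apply Lemma \ref{Trace}~(b) with $M=k(t)$. So assume that $d:=d_j\ge1$, and let $v,v'$ range over a fixed basis of~$U_j$. Here $P_r=\omega$ and $\Delta_r=\lambda$. Put
$$\eta:=\frac1t+\frac1\omega\qquad\text{and}\qquad\tilde\eta:=\eta(t+\omega)=h_r/\lambda,\qquad\text{so that}\qquad\eta\tilde\eta=\frac1{\omega^2}.$$
The element $y_v:=\Lambda_v(x-P_{r-1})$ of $K_1$ satisfies $\wp(y_v)=vL(x-P_{r-1})=v\eta$. By Lemma \ref{Classes}~(d) there is $\tilde y_v\in K_n$ with $\wp(\tilde y_v)=v\tilde\eta$.

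\emph{Step 1. There are $z_{v,v'}\in K_n$ and constants $c_{v,v'}=c_{v',v}\in k$ with}
$$\wp(z_{v,v'})=y_v\,v'\tilde\eta+c_{v,v'}.$$
Write $v'=\sum_{i=1}^j\lambda^iv_i$ with $v_i\in V$. Fix $i$ and put $N:=1+im\le n$. Comparing residues gives $\sum_a\langle v,a\rangle/(X+a)=l_0\Lambda_v(X)/L(X)$. With Lemma \ref{Classes}~(a) we obtain
$$\sum_{a\in A}\langle v,a\rangle\,v_ih_{N-1}(x+a)\ =\ \Lambda_v(x-P_{N-1})\,v_ih_N\ +\ v_ih_{N-1}(\infty)\sum_{a\in A}\langle v,a\rangle.$$
The left hand side lies in $\wp(K_n)$ by Lemmas \ref{Classes}~(b) and \ref{Trace}~(a). Since $P_{N-1}-P_{r-1}\in A$, the element $\Lambda_v(x-P_{N-1})$ differs from $y_v$ by an element of~$\BF_2$. As $v_ih_N\in\wp(K_n)$, we may replace it by~$y_v$. Summing over $i$ gives the desired equation for some $c_{v,v'}\in k$. If $q>2$, then $\sum_a\langle v,a\rangle=q/2=0$ in~$\BF_2$, so we can take all $c_{v,v'}=0$. If $q=2$, then $d=1$ and the symmetry is automatic.

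\emph{Step 2. The field $M$ generated over $k(t)$ by all $y_v$, $\tilde y_v$, $z_{v,v'}$ is Galois of degree $2^{2d+d^2}$.} Replacing $y_v$ by $y_v+1$ replaces $z_{v,v'}$ by $z_{v,v'}+\tilde y_{v'}$. So $M$ is independent of the choice of roots and hence Galois. For the degree it suffices to prove a lower bound over~$\bar k$. The $y_v$ generate an extension of degree $2^d$ of~$\bar k(t)$. Since $\eta(\omega)=0$, the point $t=\omega$ splits in it into $2^d$ points, at which the vector $(y_v)_v$ takes all values in~$\BF_2^d$. Up to a constant, any $\BF_2$-linear combination of the elements $\wp(\tilde y_{v'})$ and $\wp(z_{v,v'})$ has the form $(w_0+\sum_vy_vw_v)\,\tilde\eta$ with $w_0,w_v\in U_j$. It has a simple pole at one of the $2^d$ points unless $w_0$ and all $w_v$ vanish. So these $d+d^2$ elements are linearly independent modulo the image of~$\wp$.

\emph{Step 3. Comparison of $M$ with $M(t+\omega)$.} The substitution $t\mapsto t+\omega$ interchanges $\eta$ and~$\tilde\eta$. So $M(t+\omega)$ is generated by all $y_v$ and~$\tilde y_v$ and by elements $\tilde z_{v',v}$ with $\wp(\tilde z_{v',v})=\tilde y_{v'}\,v\eta+c_{v',v}$. From
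$$\wp(y_v\tilde y_{v'})=(y_v+v\eta)(\tilde y_{v'}+v'\tilde\eta)+y_v\tilde y_{v'}=y_v\,v'\tilde\eta+\tilde y_{v'}\,v\eta+vv'\eta\tilde\eta$$
we deduce that
$$\wp(z_{v,v'}+\tilde z_{v',v}+y_v\tilde y_{v'})=vv'/\omega^2.$$
We apply this with $x$ in place of~$t$. Since $M(x)$ and $M(x+\omega)$ lie in~$K_{n+1}$, we get $vv'/\omega^2\in\wp(K_{n+1})$, which by bilinearity proves~(a). If $C_j=k$, the identity shows that $M(x+a)=M(x+a+\omega)$ for all~$a$. With $\nu:=2d+d^2$, the compositum of all $M(x+a)$ thus has degree at most $2^{q\nu/2}=2^{q\nu-\delta_n}$. Lemma \ref{Trace}~(b) yields~(b).
\end{proof}

This completes the proof of Proposition~\ref{Upper}.

\subsection{Orders and constant fields}

\begin{Thm}\label{ArithThm}
In the periodic case and in the non-exceptional preperiodic case we have for all $n\ge0$
$$|G^\geom_{n+1}|=q\,p^{-\delta_n}\,|G^\geom_n|^q\qquad\text{and}\qquad k_{n+1}=C_{j(n)}.$$
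In particular $G^\arith/G^\geom$ is the Galois group of $\bigcup_jC_j$ over~$k$. In the preperiodic case it is finite.
\end{Thm}

\begin{proof}
Fix $n$ and put $k':=C_{j(n)}$ and $N_i:=[k'K_i:k'(t)]$. By Theorem \ref{GeomThm} we have $|G_i|=|G^\geom_i|\le N_i$, with equality for $i=0$. Suppose that equality holds for some $i\le n$. Since $C_{j(i)}\subset k'$, we can apply Proposition \ref{Upper}~(b) over~$k'$. Together with Proposition \ref{Lower} it gives
$$N_{i+1}\ \le\ q\,p^{-\delta_i}\,|G_i|^q\ \le\ |G_{i+1}|\ \le\ N_{i+1}.$$
By induction these are equalities for all $i\le n$. This proves the first formula. It also shows that $k'K_{n+1}$ is linearly disjoint from $\bar k$ over~$k'$, so that $k_{n+1}\subset k'$. The reverse inclusion is Proposition \ref{Upper}~(a). The last sentence holds because all $U_j$ lie in the finite group~$V$.
\end{proof}

\begin{Cor}\label{Hausdorff}
The Hausdorff dimension of $G^\geom$ in $W$ is
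$$1-\frac{q-1}{q^r-1}\qquad\text{or}\qquad1-\frac1e\sum_{j\ge1}(\epsilon_j-\epsilon_{j-1})\,q^{1-s-jm}$$
in the periodic or the non-exceptional preperiodic case, respectively. The sum has at most $e$ nonzero terms.
\end{Cor}

\begin{proof}
By Theorem \ref{ArithThm} we have $\log_p[W_n:G^\geom_n]=\sum_{i<n}q^{n-1-i}\delta_i$, while $\log_p|W_n|=e\,(q^n-1)/(q-1)$. So the dimension is $1-\frac{q-1}e\sum_{i\ge0}\delta_iq^{-i-1}$. The sequence $\delta_i$ starts with $0$ and changes only at the indices $i=s+jm$ with $j\ge1$. An increment $\delta$ at such an index contributes $\delta\,q^{-s-jm}/(q-1)$ to the last sum. The increments are $(q-1)e$, respectively $q(\epsilon_j-\epsilon_{j-1})$, and the formulas follow.
\end{proof}

\begin{Cor}\label{DegreeP}
Consider the non-exceptional preperiodic case with $q=p$.
\begin{enumerate}
\item[(a)] Suppose that $\lambda$ is algebraic over~$\BF_p$, with the minimal polynomial $\sum_{i=0}^dm_iX^i$. Then $\Sigma$ consists of all $\alpha$ with $\sum_im_i\alpha_{n+i}=0$ for all $n\ge0$. The Hausdorff dimension of $G^\geom$ is $1-3\cdot2^{-1-md}$ if $p=2$ and $s=1$, and $1-p^{1-s-md}$ otherwise.
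\item[(b)] If $\lambda$ is transcendental over~$\BF_p$, then $G^\geom=W$.
\end{enumerate}
\end{Cor}

\begin{proof}
Here $V$ is a line over~$\BF_p$, so the relations defining $\Sigma$ correspond to the polynomials over $\BF_p$ which vanish at~$\lambda$. As $\lambda\ne0$, we have $d_j=1$ if $\lambda$ is algebraic of degree at most~$j$, and $d_j=0$ otherwise. Now apply Corollary \ref{Hausdorff} and Theorem~\ref{ArithThm}.
\end{proof}

\subsection{The exceptional morphism and examples}\label{Examples}

\begin{Prop}\label{Lattes}
Any exceptional $f$ is conjugate over $k$ to $x+1/x$. Its geometric iterated monodromy group is the group of all maps $z\mapsto\pm z+b$ of~$\BZ_2$, acting on the tree $\coprod_n\BZ/2^n\BZ$. The field $k_\infty$ is the compositum of $k$ with the fields $\BF_{2^{2^i}}$ for all~$i$.
\end{Prop}

\begin{proof}
After scaling the coordinate by $\omega$ we have $L=l_0(X^2+X)$. The fixed point $P:=P_r$ satisfies $l_0(P^2+P)+c=1/P$ and $l_0P^2=\lambda=1$. These equations give $c=1$. Then $P_2=1$ is fixed, so $P=1$ and $l_0=1$. Thus $f=1/(x^2+x+1)$, which the substitution $x\mapsto x/(x+1)$ conjugates to $x+1/x$.

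On the elliptic curve $E\colon y^2+xy=x^3+1$ over~$\BF_2$, doubling acts on the $x$-coordinate by $x^2+x^{-2}$. So the dual $\pi$ of the Frobenius isogeny acts by $x+1/x$. It is separable, with $\Ker(\pi^n)=E[2^n](\bar k)\cong\BZ/2^n\BZ$. Choose a point $R$ with $x(R)=t$. The $x$-coordinate identifies the torsor $\pi^{-n}(R)$ with level $n$ of the preimage tree. A Galois element $\gamma$ acts on this torsor by an affine map with the linear part $\pm\chi(\gamma)$, where $\gamma(R)=\pm R$ and $\chi$ is the character on $E[2^\infty](\bar k)$. Over $\bar k(t)$ all translations occur, because $E$ is connected, and both signs occur. This determines $G^\geom$ and identifies $G^\arith/G^\geom$ with the image of $\chi$ in $\BZ_2^\times/\{\pm1\}\cong\BZ_2$. Since $|E(\BF_2)|=4$, the value of $\chi$ at the Frobenius of $\BF_2$ is the unit root of $X^2+X+2$. This root is congruent to $5$ modulo~$8$ and is thus a topological generator.
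\end{proof}

Theorems \ref{GeomThm} and \ref{ArithThm} and Proposition~\ref{Lattes}, together with the polynomial case from the introduction, cover all Artin--Schreier morphisms.

\begin{Ex}
For $\lambda\in k^\times$ with $(q,\lambda)\ne(2,1)$ consider
$$f(x)=\frac1{\lambda(x^q-x)-1}.$$
Its critical orbit is $\infty\mapsto0\mapsto-1\mapsto-1$, and the fixed point has the multiplier~$\lambda$. So $(s,r)=(1,2)$ and $\omega=-1$ and $A=\BF_q$ and $V=\lambda^{-1}\BF_q$. If $\lambda$ has degree $d$ over~$\BF_q$, then $d_j=0$ for $j<d$ and $d_j=e$ for $j\ge d$. The Hausdorff dimension is therefore $1-q^{-d}$ for odd~$p$, and $1-(1+e/2)\,q^{-d}$ for $p=2$. Thus in every degree $q$ this one portrait carries infinitely many groups over~$\bar\BF_p$. For $q=p$ the relations (\ref{Rec}) are those of the group which \v Suni\'c attaches to the minimal polynomial of~$\lambda$, and for $d\ge2$ our values agree with the dimensions computed in~\cite{Sunic}.
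\end{Ex}

\begin{Ex}
Let $p=2$ and $\theta\in k\smallsetminus\{0,1\}$. The quadratic morphism
$$f(x)=\frac{\theta(\theta+1)^2}{x^2+x+\theta(\theta+1)}$$
has the critical cycle $\infty\mapsto0\mapsto\theta+1\mapsto\infty$. Its geometric group is independent of $\theta$ and has Hausdorff dimension~$6/7$. One computes that $\mu=\theta^2(\theta+1)^2$ and $\varphi=\theta(X^2+X)$, which scaling by $\theta$ conjugates to the Carlitz polynomial $X^2+\theta X$. If $k$ is the perfect closure of the rational function field $\BF_2(\theta)$, then $k_\infty$ is therefore the Carlitz cyclotomic extension of conductor~$\theta^\infty$.
\end{Ex}

\end{document}
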